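\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$\par\vskip3mm}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\ol}{\overline}

\begin{document}
\title{Local finiteness of dual bimodules and Faith's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faith conjectured that a semiprimary right self-injective ring $R$ is quasi-Frobenius. We prove this when $R$ is an algebra over an uncountable field of characteristic $0$, its radical is countably generated, and each residue division algebra $D$ has one element whose centralizer is generated by fewer than $|D|$ elements. No bound on the size of $D$ is needed. The main step is a structure theorem which assumes nothing about centralizers: the bimodules arising from a counterexample are locally finite over every finitely generated subalgebra, unless the division algebra is algebraic over its center. We also show, in any characteristic and for arbitrary residue algebras, that the radical is automatically countably generated if it has $\kappa$ generators and the base field has more than $\kappa^{\aleph_0}$ elements. Applications to self-dual bimodules and to Frobenius extensions of division algebras are given.
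\end{abstract}

\section*{Introduction}

A vector space which is isomorphic to its dual is finite dimensional. This fact lies behind many results stating that a one-sided Frobenius property forces finiteness and symmetry. For coalgebras, Iovanov \cite{I1} showed that comparing the dimension of a comodule with that of its space of integrals detects the co-Frobenius property, and that a left quasi-co-Frobenius coalgebra is semiperfect on both sides. The corresponding problem for rings is Faith's conjecture: \emph{a semiprimary right self-injective ring is quasi-Frobenius (QF)}. See \cite{FH} for its history and \cite{PD} for recent work.

Osofsky \cite{O} proved the conjecture for rings which are self-injective on both sides, and Lawrence \cite{L} for countable rings. It also holds under finiteness conditions on the second socle \cite{CH} and for profinite algebras \cite{HIT}. Closest to the present paper are the results of Iovanov \cite{I2}. They cover the case where the simple modules are countably generated over a central subring, and the case of a $K$-algebra $R$ with radical $J$ such that $\dim_K R/J<|K|$. Ara, Nicholson and Yousif \cite{ANY} located the general difficulty in a question on bimodules over division rings. The dual of an infinite dimensional bimodule is large on one side, by the theorem of Erd\H{o}s and Kaplansky, but self-injectivity only bounds its dimension on the other side. If the division rings are large, the cardinalities on the two sides agree, and counting gives no contradiction.

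We give a method which applies to large division rings. Say that a division $K$-algebra $D$ \emph{has a small centralizer} if, for some $a\in D$, the centralizer $C_D(a)$ is generated as a division algebra over $K$ by fewer than $|D|$ elements. Our main result, Theorem \ref{main}, is the following.

\medskip
\emph{Let $K$ be an uncountable field of characteristic $0$ and let $R$ be a semiprimary right self-injective $K$-algebra. Suppose that $J$ is generated as a right ideal by $\kappa$ elements, where $\kappa\leq\aleph_0$ or $\kappa^{\aleph_0}<|K|$. If every residue division algebra of $R$ has a small centralizer, then $R$ is QF.}
\medskip

Hypotheses of the kind used in \cite{L,I2} correspond to taking $a=1$. Every division algebra embeds in one with a small centralizer (Example \ref{ex}). We do not settle the conjecture in full; Remark \ref{limits} explains where each hypothesis enters.

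The central step is Theorem \ref{lf}, which shows that on the relevant bimodule any finite set of elements of the division algebra has arbitrarily large common invariant subspaces of finite dimension. To prove it we first show that the Weyl algebra must embed in matrices over a residue algebra (Section 2). We then use a free subalgebra of the Weyl skew field to encode several noncommuting operators into a single one (Section 3). In Section 4 a dimension count shows that these invariant subspaces are incompatible with the dual being small. Section 5 contains the results on rings and further applications. We use three classical tools: Amitsur's resolvent argument \cite{A}, the diagonal argument of Chase \cite{C}, and Makar-Limanov's theorem on free subalgebras \cite{ML}.

\section{The general setting}

Throughout, $K$ is an uncountable field, $D$ and $E$ are division $K$-algebras with centers $Z(D)$ and $Z(E)$, and $K$ acts centrally on all bimodules. The words \emph{dimension}, \emph{subspace} and \emph{span} refer to the right hand side unless we say otherwise. For a $D$-$E$-bimodule $V$, the dual $V^*=\Hom_E(V,E)$ is an $E$-$D$-bimodule by $(efd)(v)=ef(dv)$.

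If $V$ has a countable basis $e_1,e_2,\dots$, we write $V_m$ for the span of $e_1,\dots,e_m$. The annihilators $V_m^\perp$ form a basis of open subgroups for a complete metrizable topology on $V^*$. Left and right multiplications are continuous in this topology.

For $a\in M_n(D)$, let $V_a$ be the space of columns $V^n$, viewed as a right $E[t]$-module with $t$ acting by $a$. In particular, $c\in M_n(E)$ defines a module $E_c$, and every finite dimensional $E[t]$-module has this form. We call $c$ \emph{irreducible} if $E_c$ is simple. A set of operators is \emph{locally finite} if every vector lies in a finite dimensional subspace stable under all of them. The first lemma is Amitsur's argument \cite{A}.

\begin{lemma}\label{amitsur}
Let $T$ be an endomorphism of a vector space $X$ over a division $K$-algebra, with $\dim X<|K|$. Then $T-\lambda$ fails to be injective for at most $\dim X$ values $\lambda\in K$. If $T-\lambda$ is bijective for $|K|$ values, then $T$ is locally finite. In particular, if $\dim V<|K|$, every $a\in M_n(D)$ is locally finite on $V^n$.
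\end{lemma}
\begin{proof}
Eigenvectors for distinct $\lambda$ are independent. Under the second hypothesis, each $v\in X$ satisfies a nontrivial relation $\sum_i(T-\lambda_i)^{-1}v\,q_i=0$ with distinct $\lambda_i$. The polynomials $\prod_{j\neq i}(t-\lambda_j)$ are independent over $K$, so clearing denominators gives a nontrivial relation among the vectors $T^kv$. Finally, $a-\lambda$ is invertible in $M_n(D)$ for all but at most $n$ values of $\lambda$.
\end{proof}

Let $V^f$ be the sum of the finite dimensional subbimodules of $V$, and put $\ol V=V/V^f$.

\begin{lemma}\label{baire}
If $V$ and $V^*$ have countable dimension, then $V^f$ is finite dimensional. Hence $\ol V^{\,f}=0$.
\end{lemma}
\begin{proof}
Otherwise we may replace $V$ by $V^f$, which is the union of a strictly increasing sequence of finite dimensional subbimodules $N_i$. The $N_i^\perp$ are open subspaces of $V^*$ with intersection $0$, so each finite dimensional subspace of $V^*$ meets one of them in $0$. Such a subspace is therefore closed, discrete and nowhere dense. But $V^*$ is a countable union of finite dimensional subspaces, contrary to Baire's theorem.
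\end{proof}

\begin{definition}
A \emph{standard triple} $(U,W,Y)$ consists of an $E$-$D$-bimodule $U$ with $U^f=0$ and the duals $W=U^*$, $Y=W^*$, where $U$ and $W$ have countably infinite dimension and $Y$ has countable dimension.
\end{definition}

\begin{proposition}\label{triple}
Let $X$ be an $E$-$D$-bimodule such that $X,X^*,X^{**},X^{***}$ have countable dimension and $X^*$ is infinite dimensional. Then there is a standard triple whose two division algebras belong to $\{D,E\}$.
\end{proposition}
\begin{proof}
Put $V=X^*$, $L=\ol V$ and $G=L^*$. If $(\ol X)^*$ is infinite dimensional, take $U=\ol X$. If $G$ is infinite dimensional, take $U=L$.

Assume now that both are finite dimensional. Then $(\ol X)^*\subseteq V^f$, so $L$ is a quotient of $V/(\ol X)^*=(X^f)^*$ and has finite \emph{left} dimension. Thus $L=P^*$, where $P$ is the left dual of $L$, a finite dimensional $E$-$D$-bimodule. The $E$-$E$-bimodule $N=P\otimes_DL$ has countably infinite dimension, and
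$$N^*=\Hom_D(P,G)=G\otimes_DL,\qquad N^{**}=\Hom_D(G,G)=G\otimes_DG^*$$
have countable dimension. Take $U=\ol N$. By Lemma \ref{baire}, $U^*$ is open in $N^*$. For $v\in L$ the map $g\mapsto g\otimes v$ from $G$ to $N^*$ is continuous, and $G$ is not discrete. So, given independent $v_1,\dots,v_n\in L$, there is $g\neq0$ such that the independent vectors $g\otimes v_i$ all lie in $U^*$. Hence $U^*$ is infinite dimensional.
\end{proof}

We now connect this with rings, by the usual annihilator argument. Let $R$ be a basic semiprimary $K$-algebra with $R/J=D_1\times\dots\times D_s$. A \emph{layer} of $R$ is a bimodule $I/I'$, where $I'\subseteq I$ are ideals with $JI+IJ\subseteq I'$. It is a finite direct sum of $D_i$-$D_j$-bimodules, called its \emph{components}.

\begin{proposition}\label{layers}
Assume that $R$ is right self-injective and that $J$ is generated as a right ideal by $\kappa\geq\aleph_0$ elements. Then every component of a layer, and each of its iterated duals, has dimension at most $\kappa$. If $R$ is not QF, some component of a layer has an infinite dimensional dual.
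\end{proposition}
\begin{proof}
Each $J^i$ is generated by $\kappa$ elements as a right ideal, so every layer has right length at most $\kappa$.

The indecomposable summands of $R_R$ are injective and pairwise nonisomorphic, so their socles are simple and pairwise nonisomorphic. Hence $P={\rm Soc}(R_R)$ is isomorphic to $R/J$ as a right module. By injectivity, left multiplication maps $R$ onto $\End(P_R)$, which is a product of $s$ division algebras. So it induces an isomorphism $R/J\to\End(P_R)$. Therefore $P$ is the bimodule $R/J$ with its left action twisted by a $K$-automorphism.

Let $l$ denote the left annihilator. For a layer $I/I'$, injectivity gives bimodule isomorphisms
$$l(I')/l(I)\simeq\Hom_R(I/I',R)=\Hom_R(I/I',P).$$
Thus $l(I')/l(I)$ is a layer, and its components are the duals of the components of $I/I'$, up to isomorphisms of the division algebras. This proves the first assertion. If $R$ is not QF then it is not right artinian, so one of the layers $l(J^{i+1})/l(J^i)$ has infinite length.
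\end{proof}

\section{Linear equations and the Weyl algebra}

In Sections 2 to 4 we assume that ${\rm char}\,K=0$, and we fix a standard triple $(U,W,Y)$. We put $V=\ol W$. By Lemma \ref{baire}, $V$ is a $D$-$E$-bimodule of countably infinite dimension, and $V^*\subseteq Y$.

\begin{lemma}\label{span}
Every open subgroup of $W$ spans $W$.
\end{lemma}
\begin{proof}
The span of $U_m^\perp$ is a left subspace containing $U_m^\perp$, so it equals $N^\perp$ for a subspace $N\subseteq U_m$. As it is also stable under $E$ on the right, $N$ is a subbimodule. Hence $N\subseteq U^f=0$.
\end{proof}

The next lemma is a form of Chase's argument \cite{C}.

\begin{lemma}\label{chase}
Let $\Ss$ be a monoid of continuous additive endomorphisms of $W^n$. There are $s\in\Ss$, an open subgroup $O$ of $W^n$ and an integer $m$ such that
$$sO\subseteq W_m^n+ss'W^n\qquad\text{for all }s'\in\Ss.$$
\end{lemma}
\begin{proof}
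Suppose not, and let $O_1\supseteq O_2\supseteq\cdots$ be a basis of open subgroups. We choose $r_j\in\Ss$ and $\eta_j\in W^n$ recursively, writing $s_j=r_1\cdots r_{j-1}$. At step $j$, take $m_j\geq j$ with $s_i\eta_i\in W_{m_j}^n$ for all $i<j$. Take an open subgroup $O$ with $r_i\cdots r_{j-1}O\subseteq O_j$ for all $i\leq j$. By assumption there are $r_j\in\Ss$ and $\eta_j\in O$ with
$$s_j\eta_j\notin W_{m_j}^n+s_jr_jW^n.$$
All the series $\xi_i=\sum_{j\geq i}r_i\cdots r_{j-1}\eta_j$ converge, and $\xi_1=\sum_{i\leq j}s_i\eta_i+s_jr_j\xi_{j+1}$. Since $\xi_1\in W_j^n$ for large $j$, this contradicts the choice of $\eta_j$.
\end{proof}

\begin{proposition}\label{equations}
(i) Let $c\in M_n(E)$ be irreducible and transcendental over $Z(E)$. For every $b\in M_l(E)$, the map $X\mapsto bX-Xc$ is surjective on $l\times n$ matrices over $E$. Equivalently, $\Ext^1_{E[t]}(E_c,E_b)=0$.\\
(ii) Right multiplication on $V$ by any $z\in Z(E)$ is algebraic over $Z(D)$.
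\end{proposition}
\begin{proof}
For the moment let $b$ and $c$ be arbitrary, and let $B$ be the group of all matrices $bX-Xc$. A polynomial $s=\sum d_it^i\in D[t]$ acts on rows $w\in W^n$ by $s\cdot w=\sum d_iwc^i$, and on columns $v\in Y^l$ by $v\cdot s=\sum b^ivd_i$. Evaluation gives an $l\times n$ matrix $\langle v,w\rangle$, and
$$\langle v,s\cdot w\rangle\equiv\langle v\cdot s,w\rangle\pmod B.$$
Apply Lemma \ref{chase} to the nonzero polynomials, obtaining $s\neq0$, $O$ and $m$.

Let $u\in W_m^\perp\subseteq Y$, let $x\in E^l$ be a column, and put $v=xu$. By Lemma \ref{amitsur}, $b$ is locally finite on $Y^l$, so $v\cdot ss'=0$ for some $s'\neq0$. Writing $s\cdot\eta$ as an element of $W_m^n+ss'W^n$, we get
\begin{equation}\label{inB}
x\,u(s\cdot\eta)\in B\qquad\text{for all }x\in E^l,\ u\in W_m^\perp,\ \eta\in O.
\end{equation}

(i) We claim that $s\cdot O\not\subseteq W_m^n$. Let $k=\deg s$. The powers of $c$ are independent over the center of the simple ring $M_n(E)$. By the density theorem there are $x_\nu,y_\nu\in M_n(E)$ with $\sum_\nu x_\nu c^iy_\nu=\delta_{ik}$ for $i\leq k$. Then $d_k\eta=\sum_\nu(s\cdot(\eta x_\nu))y_\nu$ for all $\eta$. If $s\cdot O\subseteq W_m^n$, then $d_k$ maps an open subgroup into $W_m^n$, contrary to Lemma \ref{span}.

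So by (\ref{inB}) there is a nonzero row $\rho\in E^n$ with $x\rho\in B$ for all columns $x$. The rows with this property form a left subspace. This subspace is stable under $c$, because $x\rho c\equiv bx\rho \pmod B$. As $c$ is irreducible, it contains all rows, and $B$ contains all matrices.

(ii) Take $l=n=1$ and $b=c=z$. Then $B=0$, and (\ref{inB}) gives $s\cdot O\subseteq W_m$. Now polynomials act $E$-linearly, so $s\cdot W\subseteq W_m$ by Lemma \ref{span}. Hence the polynomials with finite dimensional image form a nonzero ideal of $D[t]$. Such an ideal is generated by some $p\in Z(D)[t]$. Then $p\cdot W$ is a finite dimensional subbimodule, so $p$ annihilates $V$.
\end{proof}

\begin{corollary}\label{semisimple}
Let $a\in D$ be transcendental over $Z(D)$. Then $V_a$ is a direct sum of simple modules $E_c$. For each $c\in M_n(E)$ which occurs, there is $x\in M_n(E)$ with $cx-xc=1$.
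\end{corollary}
\begin{proof}
By Lemma \ref{amitsur}, $V_a$ is a union of finite dimensional submodules. Suppose one of them has a composition factor annihilated by a monic $q\in Z(E)[t]$. Then $q$ is not bijective on this submodule, so it annihilates some $v\neq0$. Let $Z$ be the ring of operators on $V$ generated by $Z(D)$ and the coefficients of $q$. It is commutative, it commutes with $a$, and it is finite dimensional over $Z(D)$ by Proposition \ref{equations}(ii). Hence $Z[t]/(q)$ is finite dimensional over $Z(D)$, and $p(a)v=0$ for some nonzero $p\in Z(D)[t]$. This is impossible, as $p(a)$ is invertible.

Thus every composition factor is $E_c$ with $c$ transcendental over $Z(E)$. Both assertions now follow from Proposition \ref{equations}(i).
\end{proof}

\section{The local finiteness theorem}

Let $A_1(K)$ be the Weyl algebra, with generators $p,q$, and let $\Ww$ be its skew field of fractions. Makar-Limanov \cite{ML} proved that in characteristic $0$, \emph{$\Ww$ contains a free $K$-algebra on two generators}. Hence it contains one on any finite number of generators. The ring $A_1(E)=E\otimes_KA_1(K)$ is a noetherian domain, and its skew field of fractions $Q$ contains $\Omega=E\otimes_K\Ww$.

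\begin{theorem}\label{lf}
Let $(U,W,Y)$ be a standard triple over an uncountable field of characteristic $0$, and assume that $D$ is not algebraic over its center. Then every finite subset of $D$ is locally finite on $W$.
\end{theorem}
\begin{proof}
Let $a_1,\dots,a_s\in D$, and let $b_1,\dots,b_s\in\Ww$ generate a free algebra. For every left $\Omega$-module $N$, the operator $T=\sum a_i\otimes b_i$ acts on $W\otimes_EN$. In a basis $e_1,e_2,\dots$ of $W$ it is given by a column-finite matrix over $\Omega$ which does not depend on $N$. In particular, $T$ is an endomorphism of the right $Q$-space $W_Q=W\otimes_EQ$.

Let $\lambda\in K$ be such that $r=T-\lambda$ is injective on $W_Q$. We show in three steps that it is surjective.

\emph{Step 1: a countable ring of coefficients.} Choose a countable subfield $K_0\subseteq K$ such that $\lambda$ and the $b_i$ lie in the skew field of fractions $\Ww_0$ of $A_1(K_0)$. Choose a countable division ring $E_0$ with $K_0\subseteq E_0\subseteq E$ containing the entries of the matrices of the $a_i$. By Lemma \ref{span} we may also assume that, for each $l$, the vectors of $U_l^\perp$ with coordinates in $E_0$ span $W$. Let $Q_0\subseteq Q$ be the skew field of fractions of $A_1(E_0)$. The entries of $r$ lie in the subring $\Omega_0=E_0\Ww_0$ of $\Omega\cap Q_0$.

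\emph{Step 2: a test module.} By Corollary \ref{semisimple}, for some $n$ the left $E$-space $P$ of rows of length $n$ is a left $A_1(E)$-module. Fix $0\neq\rho\in P$. For a nonzero element $\sum e_{ij}p^iq^j$ of $A_1(E_0)$, the expression
$$\sum e_{ij}(p+\mu)^i(q+\nu)^j\rho$$
is a polynomial in $\mu,\nu$ with coefficients in $P$. It is nonzero, since its coefficients of top degree are the vectors $e_{ij}\rho$. There are countably many such polynomials, so some $(\mu,\nu)\in K^2$ is a zero of none of them. Replace the actions of $p$ and $q$ by those of $p+\mu$ and $q+\nu$. Then
\begin{equation}\label{free}
\text{no nonzero element of $A_1(E_0)$ annihilates $\rho$.}
\end{equation}

The $A_1(K)$-torsion elements of $P$ form a submodule which is finite dimensional over $E$. By the Ore condition its annihilator in the simple ring $A_1(K)$ is nonzero, so this submodule is $0$. Thus nonzero elements of $A_1(K)$ act bijectively on $P$, and $P$ is an $\Omega$-module. Elements of $\Ww$ act on it as right multiplications by matrices over $E$. Hence $r$ is continuous on $W\otimes_EP=W^n$.

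\emph{Step 3: surjectivity.} Apply Lemma \ref{chase} to the powers of $r$ on $W\otimes P$. We obtain $j,l,m$ such that
$$r^j(\eta\otimes\rho)\in W_m\otimes P+r^{j+k}(W\otimes P)\qquad\text{for all }\eta\in U_l^\perp\text{ and }k\geq0.$$
Fix $k$ and such an $\eta$ with coordinates in $E_0$. In the last term we may replace $W$ by $W_N$ for some $N$. Let $\Gamma$ be the finite matrix over $\Omega_0$ whose columns are the coordinates of
$$e_1,\ \dots,\ e_m,\ r^{j+k}e_1,\ \dots,\ r^{j+k}e_N\in W_Q,$$
and let $\gamma$ be the column of coordinates of $r^j\eta\in W_Q$. Then $\gamma\rho=\Gamma\pi$ for a column $\pi$ with entries in $P$.

Suppose that $\gamma$ is not in the $Q_0$-span of the columns of $\Gamma$. Then there is a row $\sigma$ over $Q_0$ with $\sigma\Gamma=0$ and $\sigma\gamma\neq0$. After multiplying on the left by a common denominator, we may assume that $\sigma\gamma$ and the entries of $\sigma$ lie in $A_1(E_0)$. Now $(\sigma\gamma)\rho=\sigma\Gamma\pi=0$, contrary to (\ref{free}).

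The vectors $\eta$ under consideration span $W_Q$. We conclude that
$$r^jW_Q\subseteq W_m\otimes Q+r^{j+k}W_Q\qquad\text{for all }k.$$
So $\dim(r^jW_Q/r^{j+k}W_Q)\leq m$. Since $r$ is injective, this dimension equals $k\cdot\dim(W_Q/rW_Q)$. Hence $r$ is surjective.

\smallskip
By Lemma \ref{amitsur}, $T-\lambda$ is therefore bijective for all but countably many $\lambda$, and $T$ is locally finite on $W_Q$. Given $w\in W$, there is thus an $N$ such that
$$T^k(w\otimes1)=\sum_{i_1,\dots,i_k}a_{i_1}\cdots a_{i_k}w\otimes b_{i_1}\cdots b_{i_k}\ \in\ W_N\otimes Q$$
for all $k$. The words in the $b_i$ are independent over $K$ in $\Ww$, so they are left independent over $E$ in $Q$. Therefore all the vectors $a_{i_1}\cdots a_{i_k}w$ lie in $W_N$.
\end{proof}

The theorem passes to the quotient $V$. Note also that the elements of $D$ which stabilize a finite dimensional subspace form a division subalgebra.

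\begin{corollary}\label{mult}
If $a\in D$ is transcendental over $Z(D)$, each simple module has finite multiplicity in $V_a$.
\end{corollary}
\begin{proof}
Suppose that a decomposition of $V_a$ has infinitely many summands $E_c$, with $c\in M_n(E)$. View their projections $\pi_0,\pi_1,\dots$ as elements of $\Hom_E(V,E^n)=(V^*)^n$, so that $c\pi_j=\pi_ja$. Take $x$ with $cx-xc=1$. Put $\xi=\sum_jx^j\pi_j$ and $\delta(f)=cf-fa$. Then
$$\delta^l(\xi)=\sum_{j\geq l}\frac{j!}{(j-l)!}\,x^{j-l}\pi_j.$$
These elements are nonzero, but on any given finite dimensional subspace they vanish for large $l$.

By Lemma \ref{amitsur} there are $\xi_1=\xi,\xi_2,\dots,\xi_N\in(V^*)^n$ with $c\xi_i=\sum_k\xi_kd_{ki}$, where $d_{ki}\in D$. Let $A$ be the division subalgebra generated by $a$ and the $d_{ki}$. The finite dimensional $A$-space $X=\sum\xi_iA$ is stable under $\delta$. By Theorem \ref{lf}, $V$ is an increasing union of finite dimensional $A$-stable subspaces $Z$. The elements of $X$ vanishing on $Z$ form an $A$-subspace, and these subspaces have intersection $0$. So one of them is $0$, although it contains $\delta^l(\xi)$ for large $l$. This is a contradiction.
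\end{proof}

\section{Small centralizers and the dimension count}

We first bound the number of parameters on which invariant subspaces depend.

\begin{proposition}\label{parameters}
Let $a\in D$ be transcendental over $Z(D)$, and let $C=C_D(a)$ be generated over $K$ by $\theta\geq\aleph_0$ elements. There are a basis of $V$ and a set $\Sigma\subseteq E$ with $|\Sigma|\leq\theta$ with the following property: every finite dimensional $a$-stable subspace of $V$ is spanned by vectors with coordinates in the division $K$-algebra generated by $\Sigma$.
\end{proposition}
\begin{proof}
Let $E_c$ be a simple summand of $V_a$, and put $\Delta=\End(E_c)\subseteq M_n(E)$. Consider the nonzero $\Delta$-$C$-bimodule
$$H=\Hom_{E[t]}(V_a,E_c)=\{f\in(V^*)^n\mid cf=fa\}.$$
By Corollary \ref{mult} it has a finite left basis $h_1,\dots,h_r$. A relation $\sum f_iy_i=0$ with $f_i\in H$ and $y_i\in D$ implies $\sum f_i(ay_i-y_ia)=0$. Taking a shortest relation with $y_1=1$, we see that $C$-independent elements of $H$ are $D$-independent. So $H$ has a countable $C$-basis.

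Let $\Delta'\subseteq\Delta$ be the division $K$-algebra generated by the left coordinates of the elements of this basis and of the elements $h_ig$, where $g$ runs over the generators of $C$. Then $\sum\Delta'h_i$ is stable under these generators, hence under $C$, and it contains a $C$-basis of $H$. So $\Delta'=\Delta$, and $\Delta$ has at most $\theta$ generators.

Choose a basis of $V$ adapted to a decomposition into modules $E_c$, using one matrix $c$ for each isomorphism class. Let $\Sigma$ consist of the entries of the generators of the corresponding algebras $\Delta$. A finite dimensional submodule of $V_a$ is a sum of images of maps $E_c\to V_a$, and the components of such a map belong to $\End(E_c)$. The assertion follows.
\end{proof}

\begin{theorem}\label{notriple}
If $(U,W,Y)$ is a standard triple, then $D$ does not have a small centralizer.
\end{theorem}

The proof takes the rest of this section. Suppose that $C_D(a)$ has $\theta$ generators, where $\aleph_0\leq\theta<|D|$. Note that $|D|\leq|V|=|E|$. If $a$ is transcendental over $Z(D)$, take the basis $e_1,e_2,\dots$ of $V$ and the set $\Sigma$ given by Proposition \ref{parameters}. If $a$ is algebraic over $Z(D)$, then $D$ is finite dimensional over $C_D(a)$. In that case take any basis of $V$, and let $\Sigma$ be a set of at most $\theta$ generators of $D$.

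Choose elementary submodels $M_1\subseteq M_2\subseteq\cdots$ of a sufficiently large $H(\chi)$, each of cardinality $\theta$, with $M_n\in M_{n+1}$. We require that $K,D,E,V$, with their operations and the chosen basis, belong to $M_1$, and that $\Sigma\subseteq M_1$. Put
$$M=\bigcup_n M_n,\qquad K_0=K\cap M,\qquad D_0=D\cap M,\qquad E_0=E\cap M.$$
Then $M$ contains a basis of $V^*$, and the elements of $D_0$ act on $V$ by matrices over $E_0$.

By elementarity, elements of $E_0$ which are dependent over $K$ are dependent over $K_0$. So $E_0\otimes_{K_0}K$ embeds in $E$. For a finite tuple $\lambda$ from $K$, the ring $E_0[\lambda]=E_0\otimes_{K_0}K_0[\lambda]$ is a noetherian domain. The union $E^\sharp$ of the skew fields of fractions of these rings is the division $K$-algebra generated by $E_0$. The same holds for $D_0$, and we define $D^\sharp$ accordingly.

Let $\mathcal R$ be the set of all $f\in V^*$ with $f(e_j)\in E^\sharp$ for every $j$. A nonzero element of $D$ which stabilizes $\bigoplus e_jE^\sharp$ is bijective on it, because it is bijective after extending scalars to $E$. So $D^\sharp$ stabilizes $\bigoplus e_jE^\sharp$, and $\mathcal R$ is a right $D^\sharp$-space.

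\begin{lemma}\label{count}
Let $f_1,\dots,f_N\in\mathcal R$, and let $y_1,\dots,y_N\in D$ be left independent over $D^\sharp$. If $\sum f_iy_i=0$, then all $f_i$ are zero.
\end{lemma}
\begin{proof}
If $a$ is algebraic over $Z(D)$, then $D^\sharp=D$ and there is nothing to prove. So let $a$ be transcendental, and suppose that $f_1\neq0$. By Theorem \ref{lf} there is a subspace $Z\subseteq V_m$, stable under $a,y_1,\dots,y_N$, on which $f_1$ is nonzero. Put $w=\dim Z$.

By Proposition \ref{parameters}, $Z$ is the column space of an $m\times w$ matrix over $E^\sharp$. Clear the denominators of this matrix on the right, and those of all the rows $(f_i(e_1),\dots,f_i(e_m))$ by one common factor on the left. We may then write this matrix as $P(\lambda)$ and these rows as $F_i(\lambda)$. Here $\lambda\in K^r$, and $P,F_i$ are matrices of polynomials over $E_0$ in central variables $t=(t_1,\dots,t_r)$. Write
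$$P=\sum_\nu P_\nu t^\nu,\qquad G=(F_1P,\dots,F_NP)=\sum_\nu G_\nu t^\nu,$$
and let $d\geq1$ bound the degrees of both. Note that $G(\lambda)\neq0$.

Let $I$ be the ideal of $\lambda$ in $K_0[t]$. Let $\Xx$ be the set of all pairs $(\mu,z)\in K^r\times D^N$ such that:
\begin{itemize}
\item $\mu$ is a zero of $I$, and the column space $Z(\mu)\subseteq V_m$ of $P(\mu)$ has dimension $w$;
\item each $z_i$ stabilizes $Z(\mu)$, and $\sum_iF_i(\mu)(z_iv)=0$ for all $v\in Z(\mu)$.
\end{itemize}
Then $(\lambda,y)\in\Xx$. Also $\Xx\in M$, since $I$ is finitely generated.

Let $A_k\subseteq K_0[\lambda]$ be the $K_0$-span of the monomials of degree at most $k$. Let $h(k)$ be its dimension, and let $B_k$ be a set of such monomials giving a basis. The $Nh(k)$ functions
$$(\mu,z)\mapsto g(\mu)z_i\qquad(g\in B_k,\ 1\leq i\leq N)$$
on $\Xx$ are left independent over $D$. Indeed, by elementarity a relation could be taken with coefficients in $D_0$. Evaluating it at $(\lambda,y)$ shows that it is trivial, by the independence of the $y_i$ and the linear disjointness of $D_0$ and $K$ over $K_0$. Hence there are $Nh(k)$ points $(\mu_\alpha,z_\alpha)\in\Xx$ for which the square matrix
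$$\Lambda=\big(g(\mu_\alpha)z_{\alpha i}\big)_{(g,i),\,\alpha}$$
over $D$ is invertible. So $\Lambda\big(\bigoplus_\alpha Z(\mu_\alpha)\big)$ has dimension $Nwh(k)$.

We now estimate this dimension from above. For $v=(v_\alpha)\in\bigoplus Z(\mu_\alpha)$, write $z_{\alpha i}v_\alpha=P(\mu_\alpha)\tau_{\alpha i}$ with $\tau_{\alpha i}\in E^w$. Define a $K_0$-linear map
$$\varphi=(\varphi_1,\dots,\varphi_N):A_{k+d}\to E^{Nw},\qquad\varphi_i(g)=\sum_\alpha g(\mu_\alpha)\tau_{\alpha i}.$$
It is well defined because the $\mu_\alpha$ are zeros of $I$. The $(g,i)$-component of $\Lambda v$ is $\sum_\nu P_\nu\varphi_i(g\lambda^\nu)$, so $\Lambda v$ is an $E$-linear function of $\varphi$. Moreover, the last condition defining $\Xx$ gives
$$\sum_\nu G_\nu\varphi(g\lambda^\nu)=0\qquad(g\in B_k).$$
These $h(k)$ linear equations on $\varphi$ have coefficients in $E_0$. They are independent, because $G(\lambda)\neq0$ and $E_0[\lambda]$ is a domain. The space of all $K_0$-linear maps $A_{k+d}\to E^{Nw}$ has dimension $Nwh(k+d)$. Therefore
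$$Nwh(k)\leq Nwh(k+d)-h(k)\qquad\text{for all }k.$$
This forces $h$ to grow exponentially, whereas $h(k)\leq(k+1)^r$.
\end{proof}

We can now finish the proof of Theorem \ref{notriple}. As $\theta<|E|$, we can define $\xi\in V^*$ by choosing
$$\xi(e_n)\in(E\cap M_{n+1})\setminus M_n.$$
Then $\xi\in\mathcal R$ and $\xi\notin M$. Write $\xi=\sum u_iy_i$ with $u_i\in V^*\cap M$ and $y_i\in D$. Expand the $y_i$ in a left $D^\sharp$-basis of $D$ containing $1$. Lemma \ref{count} then gives $\xi=\sum u_id_i$ with $d_i\in D^\sharp$.

Clearing denominators, we have $\xi q=\sum u_ip_i$ with $p_i,q\in D_0\otimes_{K_0}K$ and $q\neq0$. Let $p_{i\nu},q_\nu\in D_0$ be their coefficients in a $K_0$-basis of $K$. Each functional $\xi q_\nu-\sum_iu_ip_{i\nu}$ takes values in $E_0$ on the basis of $V$, so by linear disjointness it is zero. Choosing $\nu$ with $q_\nu\neq0$, we find $\xi=\sum_iu_ip_{i\nu}q_\nu^{-1}\in M$. This contradiction proves the theorem. \hfill$\Box$

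\medskip
Combining Theorem \ref{notriple} with Proposition \ref{triple}, we obtain a substitute for the Erd\H{o}s--Kaplansky theorem.

\begin{theorem}\label{bimodule}
Let $K$ be uncountable of characteristic $0$, and let $D$ and $E$ each have a small centralizer. If $X$ is an $E$-$D$-bimodule and $X,X^*,X^{**},X^{***}$ have countable dimension, then $X^*$ is finite dimensional.
\end{theorem}

\section{Self-injective algebras, examples and applications}

In uncountable dimension, proper invariant subspaces are always available, and a simpler form of the last argument suffices.

\begin{proposition}\label{uncountable}
Let $K$ have any characteristic. Let $R$ be a semiprimary right self-injective $K$-algebra whose radical $J$ is generated as a right ideal by $\kappa\geq\aleph_0$ elements. If $\kappa^{\aleph_0}<|K|$, then $J$ is countably generated as a right ideal.
\end{proposition}
\begin{proof}
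By Morita equivalence we may assume that $R$ is basic. If the conclusion fails, some component $V$ of $J/J^2$ has uncountable dimension. It is a $D$-$E$-bimodule, and $V$ and $V^*$ have dimension at most $\kappa$ by Proposition \ref{layers}.

Choose an increasing chain $(M_\alpha)_{\alpha<\omega_1}$ of elementary submodels of cardinality $\kappa^{\aleph_0}$, closed under countable sequences, with $M_\alpha\in M_{\alpha+1}$. We require that $M_0$ contain $D,E,V$, chosen bases of $V$ and $V^*$, and all elements of these bases. Put $M=\bigcup M_\alpha$ and $D_0=D\cap M$. Let $\mathcal R$ be the right $D_0$-space of all $f\in V^*$ whose restriction to each countable set of basis vectors belongs to $M$.

We claim that Lemma \ref{count} holds for this $\mathcal R$, with $D_0$ in place of $D^\sharp$. Suppose that $\sum f_iy_i=0$ with $f_1\neq0$ and with the $y_i$ left independent over $D_0$. There is a subspace $Z$, spanned by countably many basis vectors and stable under the $y_i$, with $f_1|_Z\neq0$. The set
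$$\Xx=\{z\in D^N\mid z_iZ\subseteq Z\text{ for all }i,\ \textstyle\sum f_iz_i|_Z=0\}$$
belongs to $M$ and contains $y$. As before, elementarity shows that $N$ elements of $\Xx$ are the columns of an invertible matrix $\Lambda$. It maps $Z^N$ into itself and is locally finite by Lemma \ref{amitsur}, so $\Lambda Z^N=Z^N$. But $(f_1,\dots,f_N)$ vanishes on $\Lambda Z^N$, a contradiction.

Now pick distinct basis vectors $e_\alpha$ for $\alpha<\omega_1$. Choose $\xi\in V^*$ with $\xi(e_\alpha)\in(E\cap M_{\alpha+1})\setminus M_\alpha$ and with $\xi=0$ on the other basis vectors. Then $\xi\in\mathcal R$ and $\xi\notin M$. By the claim, $\xi$ is a $D_0$-linear combination of basis elements of $V^*$. So $\xi\in M$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be an uncountable field of characteristic $0$, and let $R$ be a semiprimary right self-injective $K$-algebra. Suppose that $J$ is generated as a right ideal by $\kappa$ elements, where $\kappa\leq\aleph_0$ or $\kappa^{\aleph_0}<|K|$. If the endomorphism algebra of each simple right $R$-module has a small centralizer, then $R$ is QF.
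\end{theorem}
\begin{proof}
We may assume that $R$ is basic. By Proposition \ref{uncountable}, $J$ is countably generated in either case. If $R$ were not QF, Proposition \ref{layers} would give a bimodule contradicting Theorem \ref{bimodule}.
\end{proof}

\begin{example}\label{ex}
{\rm A division algebra which is countably generated over $K$ has a small centralizer, although its dimension may be $|K|$. So does a free skew field on any nonempty set, since a generator $x$ has centralizer $K(x)$.

More generally, let $D$ be any division $K$-algebra. Let $F$ be the field coproduct over $K$ of copies of $D$ indexed by $\mathbb Z$ (see \cite[Chapter 5]{Co}), and let $\sigma$ be the shift, whose fixed field is $K$. The centralizer of $x$ in $F(x;\sigma)$ is $F(x;\sigma)\cap K((x))=K(x)$. Thus the hypothesis of Theorem \ref{main} places no restriction on which division algebras can occur inside the residue algebras.}
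\end{example}

The first application concerns self-dual bimodules, from which Ara, Nicholson and Yousif \cite{ANY} build their candidates for a counterexample.

\begin{corollary}
Let $K$ be uncountable of characteristic $0$, and let $D$ have a small centralizer. A $D$-$D$-bimodule $V$ of countable dimension with $V\simeq V^*$ is finite dimensional.
\end{corollary}

This is Theorem \ref{bimodule} for $X=V$. The second application shows that finite generation can sometimes be omitted from the definition of a Frobenius extension.

\begin{corollary}
Let $K$ be uncountable of characteristic $0$, and let $E\subseteq D$ be division $K$-algebras, each with a small centralizer. If $D$ has countable right dimension over $E$ and $\Hom_E(D,E)\simeq D$ as $E$-$D$-bimodules, then $D$ is finite dimensional over $E$.
\end{corollary}
\begin{proof}
For $X={}_ED_D$ we have $X^*={}_DD_E$ and $X^{**}\simeq X$. Apply Theorem \ref{bimodule}.
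\end{proof}

\begin{remark}\label{limits}
{\rm Faith's conjecture remains open in general. Characteristic $0$ is used in Section 3, where the Weyl skew field has to contain a free algebra and the factorials in Corollary \ref{mult} have to be nonzero. The uncountability of $K$ is used in Lemma \ref{amitsur} and in Step 2 of the proof of Theorem \ref{lf}. The small centralizer is used only in Section 4.

In particular, suppose there is a counterexample over $\mathbb C$ with countably generated radical. Then it has a residue division algebra $D$ in which every centralizer of an element needs $|D|$ generators. Moreover, either $D$ is algebraic over its center, or it acts on an infinite dimensional bimodule as described in Theorem \ref{lf} and Corollary \ref{mult}.}
\end{remark}

\end{document}
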